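\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Leb}{{\mathcal L}}
\newcommand{\mbd}{\mu_{{\bf b},{\bf D}}}

\newtheorem{theo}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The generalized Fuglede conjecture for Cantor-Moran measures]{A short proof of the generalized Fuglede conjecture for Cantor-Moran measures with consecutive digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $b_n,N_n\ge2$ be integers, let $\D_n=\{0,1,\ldots,N_n-1\}$, and suppose that the infinite convolution
$$\mbd=\delta_{\frac1{b_1}\D_1}\ast\delta_{\frac1{b_1b_2}\D_2}\ast\cdots$$
exists. An, Li and Zhang proved that three conditions are equivalent: $\mbd$ is spectral; $\mbd$ is a convolution factor of the normalized Lebesgue measure on $[0,N_1/b_1]$; and $N_n$ divides $b_n$ for all $n\ge2$. We give a short, self-contained proof. The divisibility is read off from two adjacent factors by one application of Parseval's identity. The argument shows in addition that $\mbd$ is spectral whenever it is a convolution factor of any spectral measure.
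\end{abstract}

\maketitle

\section{Introduction}

Write $e_\lambda(x)=e^{2\pi i\lambda x}$. A Borel probability measure $\eta$ on $\R$ is {\it spectral} if $L^2(\eta)$ has an orthonormal basis of the form $\{e_\lambda:\lambda\in\Lambda\}$, and $\Lambda$ is then a {\it spectrum} of $\eta$. The basic example is the normalized Lebesgue measure $\Leb_Q$ on a fundamental domain $Q$ of a lattice $c\Z$, which has the spectrum $c^{-1}\Z$.

Fuglede \cite{Fu} conjectured that the Lebesgue measure on a subset of $\R^d$ is spectral exactly when the set tiles by translations. This fails in high dimensions \cite{Tao}, but the link with tiling has continued to guide the subject. Jorgensen and Pedersen \cite{JP} found the first singular continuous spectral measure, and Strichartz \cite{Str} extended their construction to infinite convolutions with varying digits.

We consider the case of consecutive digits. Put $\E_N=\{0,1,\ldots,N-1\}$, and let $\delta_E$ be the uniform probability measure on a finite set $E$. Throughout, ${\bf b}=\{b_n\}_{n\ge1}$ and $\{N_n\}_{n\ge1}$ are sequences of integers at least $2$, not assumed to be bounded. We set $\D_n=\E_{N_n}$, ${\bf D}=\{\D_n\}_{n\ge1}$, $B_n=b_1\cdots b_n$ and
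$$\mu_n=\delta_{\frac1{B_1}\D_1}\ast\cdots\ast\delta_{\frac1{B_n}\D_n}.$$
The weak limit $\mbd$ of $\mu_n$ is called a {\it Cantor-Moran measure}. Its existence is settled by the following criterion of An, Li and Zhang.

\begin{theo}[\cite{ALZ}]\label{thm:exist}
The measures $\mu_n$ converge weakly to a probability measure if and only if
\begin{equation}\label{eq:exist}
\sum_{n=1}^\infty\frac{N_n}{B_n}<\infty .
\end{equation}
The limit then has compact support.
\end{theo}

An and He \cite{AH} showed that $\mbd$ is spectral if $N_n\mid b_n$ for all $n$, and Deng and Li \cite{DL} studied the converse for bounded $\{N_n\}$. Gabardo and Lai \cite{GL} showed that convolution factors of $\Leb_{[0,1]}$ are spectral, and proposed the following.

\medskip
{\bf Conjecture (Generalized Fuglede Conjecture).} The compactly supported spectral probability measures on $\R$ are precisely those compactly supported $\eta$ for which $\eta\ast\nu=\Leb_Q$, with $\nu$ a probability measure and $Q$ a fundamental domain of a lattice.
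\medskip

The main theorem of \cite{ALZ} is the equivalence of (i), (ii) and (iii) below. Our purpose is to give a simpler proof of it. Condition (iv) is an addition, and it shortens the argument.

\begin{theo}\label{thm:main}
Assume \eqref{eq:exist}. The following conditions are equivalent.

{\rm(i)} $\mbd$ is spectral.

{\rm(ii)} $\mbd\ast\nu=\Leb_{[0,N_1/b_1]}$ for some Borel probability measure $\nu$.

{\rm(iii)} $N_n\mid b_n$ for all $n\ge2$.

{\rm(iv)} $\mbd\ast\nu$ is spectral for some Borel probability measure $\nu$.
\end{theo}

Since $\Leb_Q$ is spectral, (iv) shows that the conjecture holds for $\mbd$ with an arbitrary fundamental domain $Q$, and not only with an interval.

In \cite{ALZ}, the implication ${\rm(i)}\Rightarrow{\rm(iii)}$ takes three stages. An arithmetic study of the zeros of $\widehat{\mu}_{{\bf b},{\bf D}}$ allows a spectrum to be decomposed in the manner of An and Wang \cite{AW}. Analytic continuation then shows that every $\mu_n$ is spectral, and a second arithmetic argument treats $\mu_n$. The implications ${\rm(iii)}\Rightarrow{\rm(i)}$ and ${\rm(ii)}\Rightarrow{\rm(i)}$ are quoted from \cite{AH} and \cite{GL}. We replace the three stages, and also the theorem of Gabardo and Lai, by one statement about two factors.

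\begin{theo}\label{thm:key}
Let $N\ge2$, let $\kappa$ be a probability measure on $\Z$, and let $\omega$ be any Borel probability measure on $\R$. If $\delta_{\E_N}\ast\kappa\ast\omega$ is spectral, then $\kappa$ is concentrated on one residue class modulo $N$.
\end{theo}

After dilation by $B_n$, the factors of $\mbd$ at levels $n$ and $n-1$ become $\delta_{\E_{N_n}}$ and $\kappa=\delta_{b_n\D_{n-1}}$. Everything else, including $\nu$, goes into $\omega$, so ${\rm(iv)}\Rightarrow{\rm(iii)}$ is immediate. To prove Theorem \ref{thm:key} we multiply $\delta_{\E_N}$ by a character. This produces a function whose Fourier expansion involves a single coset of $\Z$, and on that coset $\widehat\kappa$ is constant.

Two recent papers are close to Theorem \ref{thm:key}. Liu and Zhou \cite{LZ} also test a spectrum against the density obtained by reweighting one discrete factor. They obtain a lower bound for the number of Fourier zeros, modulo the period, that a factor does not share with earlier ones. Such a count does not detect $N_2\nmid b_2$ when, say, $N_1=b_2=2$ and $N_2=3$, since the first two factors then have no common zero. We use the values of the Fourier coefficients as well as their vanishing. T.~Zhou \cite{Zh} splits a spectrum into cosets and uses Bessel's inequality to show that, if $\eta\ast\nu$ is spectral, $\eta$ has compact support and the zeros of $\widehat\eta$ together with $0$ form a group, then $\nu$ lives on a coset of the annihilator of that group. The conclusion of Theorem \ref{thm:key} is of the same kind, but $\delta_{\E_N}$ does not satisfy this hypothesis.

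We also prove ${\rm(iii)}\Rightarrow{\rm(ii)}$ and ${\rm(iii)}\Rightarrow{\rm(i)}$ in full. The first uses the complementary digits of \cite{GL,ALZ}. The second, which is the theorem of An and He, follows Strichartz's principle \cite{Str} that a uniform lower bound on the Fourier transforms of the tails gives completeness, in the step function form used by Dutkay, Haussermann and Lai \cite{DHL}. Here the factorization behind (ii) supplies that bound at once. No result on spectral measures is quoted in any of our proofs.

Theorem \ref{thm:key} also yields the tiling criterion of \cite{ALZ}, without the theorem of Tijdeman used there. Call a finite set $A\subset\Z$ an {\it integer tile} if $A\oplus C$ is a complete residue system modulo $M$ for some $M\ge1$ and some finite $C\subset\Z$. The sign $\oplus$ indicates that all the sums are distinct.

\begin{theo}[\cite{ALZ}]\label{thm:tile}
Assume \eqref{eq:exist}. Then $\mbd$ is spectral if and only if, for every $n\ge1$, the sum ${\bf D}_n=\D_n+b_n\D_{n-1}+\cdots+b_2\cdots b_n\D_1$ is direct and is an integer tile.
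\end{theo}

Section 2 fixes notation and proves Theorem \ref{thm:exist}. Theorem \ref{thm:key} is proved in Section 3, Theorem \ref{thm:main} in Section 4, and Theorem \ref{thm:tile} in Section 5.

\section{Notation and Preliminaries}

\subsection{Weak convergence of convolutions}

Give $\Omega=\prod_{k\ge1}\D_k$ the product $\PP$ of the uniform measures, so that the coordinates $d_1,d_2,\ldots$ are independent. Put
$$S_n=\sum_{k=1}^n\frac{d_k}{B_k},\qquad S=\sum_{k=1}^\infty\frac{d_k}{B_k}\in[0,\infty].$$
Then $S_n$ has law $\mu_n$ and increases to $S$.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
If \eqref{eq:exist} holds, then $S$ is bounded and $\mu_n$ converges weakly to the law of $S$. Conversely, if $\mu_n$ converges weakly to a probability measure, then $\{\mu_n\}$ is tight, so $S<\infty$ almost surely. The map $d\mapsto d'=(N_k-1-d_k)_{k\ge1}$ preserves $\PP$. Hence for some $d$ we have $\sum_k(N_k-1)/B_k=S(d)+S(d')<\infty$, and \eqref{eq:exist} follows because $N_k\le2(N_k-1)$.
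\end{proof}

From now on \eqref{eq:exist} is assumed, and $\mu=\mbd$ is the law of $S$. We write $\mu_{>n}$ for the law of $S-S_n$, so that $\mu=\mu_n\ast\mu_{>n}$.

\subsection{Spectral measures}

For a complex measure $\sigma$ let $\widehat\sigma(\xi)=\int e^{-2\pi i\xi x}\,d\sigma(x)$. The function
$$m_N(\xi)=\widehat\delta_{\E_N}(\xi)=\frac1N\sum_{j=0}^{N-1}e^{-2\pi ij\xi}$$
is $1$-periodic, equals $1$ on $\Z$, and has zero set $\frac1N\Z\setminus\Z$.

Let $\eta$ be a probability measure. In $L^2(\eta)$ we have $\langle e_\lambda,e_\xi\rangle=\widehat\eta(\xi-\lambda)$. We say that $\Gamma\subset\R$ is {\it orthogonal} for $\eta$ if $\widehat\eta(\gamma-\gamma')=0$ for all distinct $\gamma,\gamma'\in\Gamma$. In that case Bessel's inequality for $e_\xi$ reads
\begin{equation}\label{eq:bessel}
\sum_{\gamma\in\Gamma}|\widehat\eta(\xi-\gamma)|^2\le1\qquad(\xi\in\R).
\end{equation}
If $\Lambda$ is a spectrum of $\eta$ and $d\sigma=f\,d\eta$ with $f\in L^2(\eta)$, then Parseval's identity for $\langle f,e_\xi\rangle$ reads
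\begin{equation}\label{eq:parseval}
\widehat\sigma(\xi)=\sum_{\lambda\in\Lambda}\widehat\sigma(\lambda)\,\widehat\eta(\xi-\lambda)\qquad(\xi\in\R).
\end{equation}
A translate of a spectrum is a spectrum, and a dilate of a spectral measure is spectral.

\section{Proof of Theorem \ref{thm:key}}

Put $\rho=\kappa\ast\omega$, $\eta=\delta_{\E_N}\ast\rho$, $m=m_N$ and $\theta=1/N$. Choose a spectrum $\Lambda$ of $\eta$ containing $0$, and let
$$\Gamma=\Lambda\cap(\theta+\Z).$$
Differences of points of $\Gamma$ are integers, and $m=\widehat\kappa=1$ on $\Z$. Hence $\Gamma$ is orthogonal for $\omega$.

Consider the complex measure
$$\sigma=\frac1N\sum_{j=0}^{N-1}e^{2\pi ij\theta}\,\delta_j\ast\rho,\qquad\text{with}\qquad\widehat\sigma(\xi)=m(\xi-\theta)\,\widehat\rho(\xi).$$
Since $|\sigma|\le\eta$, it has a bounded density with respect to $\eta$, so \eqref{eq:parseval} applies. Moreover, $\widehat\sigma$ vanishes at every $\lambda\in\Lambda\setminus\Gamma$. Indeed, if $\lambda\in\frac1N\Z$, then $m(\lambda-\theta)=0$. Otherwise $\lambda\ne0$ and $m(\lambda)\ne0$, so the orthogonality relation $\widehat\eta(\lambda)=0$ gives $\widehat\rho(\lambda)=0$.

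Thus only the terms with $\lambda\in\Gamma$ remain in \eqref{eq:parseval}. As $m$ and $\widehat\kappa$ are $1$-periodic, that identity becomes
$$m(\xi-\theta)\,\widehat\rho(\xi)=m(\xi-\theta)\,\widehat\kappa(\theta)\,\widehat\kappa(\xi-\theta)\sum_{\gamma\in\Gamma}\widehat\omega(\gamma)\,\widehat\omega(\xi-\gamma).$$
The last sum has modulus at most $1$, by the Cauchy--Schwarz inequality and \eqref{eq:bessel} for $\omega$ at the points $0$ and $\xi$. For $0<\xi<\theta$ we may cancel $m(\xi-\theta)\ne0$, and we get
$$|\widehat\rho(\xi)|\le|\widehat\kappa(\theta)|.$$
Letting $\xi\to0$ gives $|\widehat\kappa(\theta)|\ge1$. But $\widehat\kappa(\theta)=\sum_k\kappa(\{k\})e^{-2\pi ik/N}$ is an average of numbers of modulus one. So $e^{-2\pi ik/N}$ takes the same value at all atoms $k$ of $\kappa$. \qed

\section{Proof of Theorem \ref{thm:main}}

Each of (i) and (ii) implies (iv): in the first case take $\nu=\delta_0$, and in the second recall that $\Leb_{[0,N_1/b_1]}$ is spectral. Three implications remain.

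\medskip
\noindent{\bf (iv) $\Rightarrow$ (iii).} Fix $n\ge2$, and let $Y$ have law $\nu$ and be independent of the digits. The law of
$$B_n(S+Y)=d_n+b_nd_{n-1}+B_n\Big(Y+\sum_{k\ne n-1,\,n}\frac{d_k}{B_k}\Big)$$
is a dilate of $\mu\ast\nu$, so it is spectral. It has the form $\delta_{\E_{N_n}}\ast\delta_{b_n\D_{n-1}}\ast\omega$. Both $0$ and $b_n$ are atoms of the middle factor, so $N_n\mid b_n$ by Theorem \ref{thm:key}.

\medskip
\noindent{\bf (iii) $\Rightarrow$ (ii).} For $k\ge2$ put $\C_k=N_k\E_{b_k/N_k}$, so that
\begin{equation}\label{eq:digits}
\D_k\oplus\C_k=\E_{b_k}.
\end{equation}
Take $c_k$ uniform on $\C_k$, independent of one another and of the digits, and for $n\ge1$ let $\nu_{>n}$ be the law of $\sum_{k>n}c_k/B_k$. By \eqref{eq:digits}, the sum $\sum_{n<k\le l}(d_k+c_k)/B_k$ is uniform on $B_l^{-1}\Z\cap[0,1/B_n)$. Letting $l\to\infty$ gives
\begin{equation}\label{eq:tail}
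\mu_{>n}\ast\nu_{>n}=\Leb_{[0,1/B_n]}\qquad(n\ge1).
\end{equation}
In particular $\mu\ast\nu_{>1}=\delta_{\frac1{b_1}\D_1}\ast\Leb_{[0,1/b_1]}=\Leb_{[0,N_1/b_1]}$.

\medskip
\noindent{\bf (iii) $\Rightarrow$ (i).} Put $I_n=(-B_n/2,B_n/2]$. Since $|\widehat\nu_{>n}|\le1$, it follows from \eqref{eq:tail} that
\begin{equation}\label{eq:lower}
|\widehat\mu_{>n}(\xi)|\ge\left|\frac{\sin(\pi\xi/B_n)}{\pi\xi/B_n}\right|\ge\frac2\pi\qquad(\xi\in I_n).
\end{equation}
We therefore choose the frequencies of level $n$ inside $I_n$. With $a_n=B_n/N_n$, define
$$\Lambda_0=\{0\},\qquad\Lambda_n=(\Lambda_{n-1}+a_n\Z)\cap I_n,\qquad\Lambda=\bigcup_{n\ge0}\Lambda_n .$$
The sets $\Lambda_n$ increase, because the intervals $I_n$ do.

{\it Orthogonality.} We show by induction, starting from $\mu_0=\delta_0$, that $\Lambda_n$ is orthogonal for $\mu_n$ and has $N_1\cdots N_n$ points. We have $\widehat\mu_n(\xi)=\widehat\mu_{n-1}(\xi)\,m_{N_n}(\xi/B_n)$. The first factor has period $a_n$: it is constant if $n=1$, and for $n\ge2$ it has period $B_{n-1}$, which divides $a_n$ by (iii). So for distinct $\lambda,\lambda'\in\Lambda_{n-1}$ this factor vanishes on $\lambda-\lambda'+a_n\Z$. The cosets $\lambda+a_n\Z$ and $\lambda'+a_n\Z$ are therefore disjoint and mutually orthogonal for $\mu_n$. Each coset has exactly $N_n$ points in $I_n$. Two of these differ by $ja_n$ with $0<|j|<N_n$, where the second factor vanishes. This completes the induction. As $\widehat\mu=\widehat\mu_n\widehat\mu_{>n}$ for every $n$, the set $\Lambda$ is orthogonal for $\mu$.

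{\it Completeness.} The functions $e_\lambda(S)$, $\lambda\in\Lambda$, are orthonormal in $L^2(\Omega,\PP)$. Let $P$ be the orthogonal projection onto their closed span. Let $H_n$ be the space of functions of $d_1,\ldots,d_n$. Its dimension is $N_1\cdots N_n$, so the orthonormal functions $e_\lambda(S_n)$, $\lambda\in\Lambda_n$, form a basis of it. For $F\in H_n$, independence gives $\langle F,e_\lambda(S)\rangle=\langle F,e_\lambda(S_n)\rangle\,\widehat\mu_{>n}(\lambda)$. Hence, by \eqref{eq:lower},
$$\|PF\|^2\ge\sum_{\lambda\in\Lambda_n}|\langle F,e_\lambda(S_n)\rangle|^2\,|\widehat\mu_{>n}(\lambda)|^2\ge\frac4{\pi^2}\|F\|^2 .$$
The union of the $H_n$ is dense, so $\|PF\|\ge\frac2\pi\|F\|$ for all $F\in L^2(\Omega,\PP)$. If $f\in L^2(\mu)$ is orthogonal to every $e_\lambda$ with $\lambda\in\Lambda$, then $F=f(S)$ satisfies $PF=0$, and so $\|f\|=\|F\|=0$. Thus $\Lambda$ is a spectrum of $\mu$. \qed

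\section{Proof of Theorem \ref{thm:tile} and a Remaining Question}

\begin{proof}[Proof of Theorem \ref{thm:tile}]
If $\mu$ is spectral, then (iii) holds. Put $\C_1=\{0\}$ and $C=\C_n+b_n\C_{n-1}+\cdots+b_2\cdots b_n\C_1$. By \eqref{eq:digits} and the uniqueness of mixed radix expansions, the sum defining ${\bf D}_n$ is direct and ${\bf D}_n\oplus C=\E_{N_1b_2\cdots b_n}$.

Conversely, let $n\ge2$, and suppose that ${\bf D}_n$ is a direct sum and that $R={\bf D}_n\oplus C$ is a complete residue system modulo $M$. The characters of $\Z/M\Z$ show that $\frac1M\E_M$ is a spectrum of $\delta_R$. Since all the sums are direct, $\delta_R=\delta_{\E_{N_n}}\ast\delta_{b_n\D_{n-1}}\ast\omega$ for some probability measure $\omega$. Theorem \ref{thm:key} gives $N_n\mid b_n$, and $\mu$ is spectral by Theorem \ref{thm:main}.
\end{proof}

An, Li and Zhang ask whether spectrality forces every ${\bf D}_n$ to be an integer tile when the $\D_n$ are arbitrary finite sets of integers. Our method does not answer this. The proof of Theorem \ref{thm:key} depends on the fact that the zeros of $m_N$ and the integers together form a group, and general digit sets lack this property.

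\end{document}
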